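# Coresets for Clustering under All Linear Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-median and $k$-means in $\mathbb R^d$ when the distance is chosen after the data has been compressed. A query consists of a linear map $A$ and $k$ centers, and asks for the clustering cost of the image of the data under $A$. This covers every Mahalanobis distance, every subset or reweighting of the features, and fitting by $k$ parallel flats of any dimension. Our main result is a single $\epsilon$-coreset for all such queries, of size $\epsilon^{-2}(kd)^{O(1)}\min\{k^d,(kd)^{O(k)}\}$, independent of the number $n$ of points. Earlier bounds for fitting $k$ flats grow with $n$ or with the bit length of the input. For diagonal maps, which select and reweight features, we obtain size $\epsilon^{-2}(kd)^{\lfloor\log_2(k+1)\rfloor+O(1)}$. We prove lower bounds showing that the first size is optimal up to a constant factor in the exponent when $k$ and $d$ are polynomially separated, and that the exponent of $d$ in the second is optimal up to an additive constant. The proofs reduce to Boolean inputs and then turn approximate clusterings into exact polynomial identities.

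## 1 Introduction

We construct one small coreset that preserves the $k$-median or $k$-means cost of a dataset under every linear map. The usual theory of coresets fixes the distance before it looks at the data. In many applications the distance is itself being optimized: features are dropped or rescaled [WT10], covariates are regressed out [BM15], or a covariance matrix is learned. A summary built for one distance may be useless for the next, since a point that looks ordinary in one projection can carry the entire cost in another.

**Clustering under a Linear Map.** Fix a constant $z\ge1$. For a finite set $P\subset\mathbb R^d$ with positive weights $w$, a matrix $A\in\mathbb R^{q\times d}$, and a set $C\subset\mathbb R^q$ of at most $k$ centers, let
$$\operatorname{cost}_z(P,A,C):=\sum_{x\in P}w(x)\operatorname{dist}(Ax,C)^z .$$
The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Taking $A=M^{1/2}$ gives the Mahalanobis distance of $M$. A diagonal $A$ selects and reweights features. If $A$ is the orthogonal projection with kernel $V$, the cost is that of fitting $P$ by $k$ translates of $V$.

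**Known Obstacles.** The last example is a case of projective clustering, for which coresets are scarce. Covering by two slabs in $\mathbb R^3$ has no small coreset [Har04b], and fitting two lines in the plane has total sensitivity $\Omega(\log n)$ [VX12b]. The known positive results give size $O_k(d\epsilon^{-2}\log^2n)$ for $k$ lines [VX12b]. For $k$ flats of higher dimension they assume that the input lies on a bounded integer grid [VX12a, TWZ+22].

Feature selection has its own obstacles. Cormode, Dickens and Woodruff [CDW21] studied summaries that answer queries about a set of columns revealed afterwards, and proved $2^{\Omega(d)}$ space lower bounds for several frequency statistics. They list estimating how clustered the chosen subspace is as a motivating problem, but their bounds concern frequencies. For clustering costs, the obvious solution stores $2^d$ separate coresets.

**Coresets.** An $\epsilon$-coreset for a family of matrices is a weighted subset of $P$ whose cost is within a factor $1\pm\epsilon$ of the cost of $P$, for every $A$ in the family and every $C$. Any search over maps and centers can then run on the coreset. For all linear maps, with $k\ge2$ and $d\ge3$, we know of no earlier $o(n)$ bound for real inputs. We therefore ask: *do such coresets exist with size independent of $n$, and if so, must the size be exponential in $d$?*

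### 1.1 Our contributions

They exist, and for fixed $k$ their size is polynomial in $d$. Throughout, $k,d\ge2$, $\epsilon\in(0,1/2)$, and hidden constants depend only on $z$ unless stated otherwise.

**Theorem 1.1** (Informal; see Theorem 3.1). *Every weighted set in $\mathbb R^d$ has an $\epsilon$-coreset for all linear maps of size*
$$\epsilon^{-2}(kd)^{O(1)}\min\{k^d,(kd)^{O(k)}\}.$$
*For fixed $k,d,\epsilon$ it can be computed in time $n\operatorname{polylog}n$.*

In particular, requiring the flats to be parallel removes both the dependence on $n$ and the grid assumption from projective clustering. For diagonal maps the exponent drops from $O(k)$ to $\log_2k+O(1)$.

**Theorem 1.2** (Informal; see Theorem 4.1). *Let $s=\lfloor\log_2(k+1)\rfloor$. Every weighted set in $\mathbb R^d$ has an $\epsilon$-coreset for all diagonal maps of size $\epsilon^{-2}(kd)^{s+O(1)}$. It can be computed in time polynomial in $n$ and $(kd)^s$.*

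Both bounds have nearly the right form, even among arbitrary data structures.

**Theorem 1.3** (Informal; see Theorem 5.1). *Coresets for all linear maps need size $\max_{j\le k}\binom dj$ and also $(k/d)^{(d-1)/2}$. Coresets for diagonal maps need size $\binom ds$.*

Hence, for constant $\epsilon$ and any constant $\gamma>0$, the optimal size is:

| Maps | Regime | Optimal size |
|---|---|---|
| all linear | $d\ge k^{1+\gamma}$ | $d^{\Theta(k)}$ |
| all linear | $k\ge d^{1+\gamma}$ | $k^{\Theta(d)}$ |
| diagonal | $k$ fixed, $d$ large | $d^{\log_2k\pm O(1)}$ |

Some gaps remain. For all linear maps and fixed $k$, our exponent of $d$ is $(z+1)k+O(1)$, against the lower bound $k$. For $k=\Theta(d)$ the bounds are $2^{\Omega(d)}$ and $2^{O(d\log d)}$. We do not optimize the dependence on $\epsilon$.

**Extensions.** Points moving in $\mathbb R^D$ along polynomial trajectories of constant degree $\mu$ have a coreset of size $O(\epsilon^{-2}Dk^{\mu+2}\log^2k)$ that is valid at all times. There is also a coreset of size $(k/\epsilon)^{O(d)}$ that is valid for all norms on $\mathbb R^d$ at once. Both are proved in Appendix B.

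### 1.2 Technical Overview

We use sensitivity sampling [LS10, FL11], so the task is to bound the total sensitivity. The standard proof moves each point to its center in an optimal solution [VX12b]. Here there is no single optimal solution, because each map has its own. A Gaussian projection first reduces the problem to maps with one row.

**Reducing to Boolean Inputs.** We take a worst query for every point, scale it to cost one, and choose a maximum-volume basis among the resulting rows (a barycentric spanner [AK04]). Each of the at most $d$ basis queries assigns a point to one of $k$ centers. Recording these assignments encodes the point as a vector in $\{0,1\}^{dk}$, and each of the chosen queries is approximately linear in this encoding. There are at most $k^d$ encodings, which gives the first bound. The closest earlier idea is due to Har-Peled [Har04a], who handles $k$-center for moving points by intersecting the clusterings at a few well-chosen times.

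**Handling Boolean Inputs.** The bound $(kd)^{O(k)}$ is the main difficulty. Large total sensitivity yields a long *ladder*: a sequence of points and queries in which each query nearly covers the earlier points and misses the current one. If the covering were exact, the polynomials $\prod_{c\in C}(u\cdot x-c)$ would form a triangular system, and a dimension count would finish the proof. With approximate covering this fails, because a distant center magnifies the errors without bound.

We make the covering exact in two steps. First, we write each ladder point as a $\{-1,0,1\}$-combination of a short list of ladder points, none of them later in the sequence. The list is short by the counting argument familiar from coin weighing [ER63]. Second, we round the $k$ centers to integers by simultaneous Diophantine approximation, in the spirit of [FT87]. The combinations are so short that the rounded values satisfy them exactly. The dimension count then applies, with the coefficients of the combinations as variables.

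**Handling Diagonal Maps.** Here we quantize each coordinate separately, as in [DLHL16]. On the threshold bits that matter to a query, the well-covered points show at most $k$ patterns. One further pattern can be separated from these by a polynomial of degree only $\log_2(k+1)$.

### 1.3 Other Related Work

**Coresets for a Fixed Distance.** Starting from [HM04], a long line of work has led to size $\operatorname{poly}(k/\epsilon)$ and to sharp bounds in Euclidean space [FSS20, CLSS22, HHLX26]. Coresets for Gaussian mixtures let the covariances vary, but confine their eigenvalues to a bounded range [LFKF18]. For two parallel slabs in the plane under the maximum distance, a linear-time approximation scheme appears in [CMS26].

**Simultaneous Guarantees and Ladders.** Earlier coresets hold simultaneously for a range of exponents $z$ [BLL18] or for all ordered weights [BJKW19], always in one metric. Parameters resembling our ladders appear as the scatter dimension [ABB+23] and as the chain length of a code [BG25]. Lemma 3.9 is related to the reduction from sensitivity to $L_\infty$-coresets in [VX12a], which loses a factor $\log n$.

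## 2 Preliminaries

**Weighted Sets and Queries.** Let $n=|P|$ and $w(R)=\sum_{x\in R}w(x)$. For $f:P\to\mathbb R$, let $\|f\|_w=(\sum_xw(x)|f(x)|^z)^{1/z}$, which is a norm. We identify a query $(A,C)$ with the function $f(x)=\operatorname{dist}(Ax,C)$, so its cost is $\|f\|_w^z$. Centers may repeat. The families $\mathcal F_{\rm lin}$, $\mathcal F_{\rm row}$ and $\mathcal F_{\rm diag}$ consist of the queries with arbitrary, one-row and diagonal $A$, respectively. Running times are in the real RAM with powers and roots.

**Definition 2.1** (Coreset). A weighted subset $(S,w_S)$ of $P$ is an *$\epsilon$-coreset for $\mathcal F$* if $\sum_{x\in S}w_S(x)f(x)^z\in(1\pm\epsilon)\|f\|_w^z$ for all $f\in\mathcal F$.

**Definition 2.2** (Sensitivity [LS10]). For a family $\mathcal F$ of nonnegative functions on $P$, let
$$\sigma_{\mathcal F}(x)=\sup_{f\in\mathcal F,\ \|f\|_w>0}\frac{w(x)f(x)^z}{\|f\|_w^z},\qquad T(\mathcal F)=\sum_{x\in P}\sigma_{\mathcal F}(x).$$

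We abbreviate these as $\sigma_{\rm lin}$, $T_{\rm row}$, and so on. The three families are closed under positive scaling. For such a family, $T(\mathcal F)$ is the supremum of $\sum_xw(x)f_x(x)^z$ over all choices of functions $f_x\in\mathcal F$ with $\|f_x\|_w=1$.

**Fact 2.3** (Dirichlet). *For reals $c_1,\dots,c_r$ and an integer $Q\ge1$, there are integers $1\le\nu\le Q^r$ and $n_1,\dots,n_r$ with $|\nu c_\ell-n_\ell|\le1/Q$ for all $\ell$.*

**Fact 2.4** ([BEHW89]). *The sets obtained by applying a fixed Boolean formula to $t\ge2$ halfspaces of $\mathbb R^h$ have VC dimension $O(ht\log t)$.*

## 3 Coresets for All Linear Maps

This section proves the following theorem. Section 3.1 recalls the sampling framework, and Section 3.2 derives the theorem from four lemmas.

**Theorem 3.1.** *Every weighted set $P\subset\mathbb R^d$ has an $\epsilon$-coreset for $\mathcal F_{\rm lin}$ of size at most*
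$$N=\epsilon^{-2}(kd)^{O(1)}\min\{k^d,(kd)^{O(k)}\}.$$
*It can be computed with probability at least $0.9$ in time $n\,(N\log n)^{O(k+d)}$.*

**Remark 3.2.** The union of coresets of disjoint sets is a coreset of their union. Since the theorem allows weighted inputs, the construction can be applied repeatedly.

### 3.1 The Framework of [LS10, FL11]

**Theorem 3.3** ([BFL16]; [FSS20, Theorem 31]). *Let $\pi(x)\ge\sigma_{\mathcal F}(x)$ for all $x\in P$, and let $T\ge\max\{2,\sum_x\pi(x)\}$. Suppose that for every $\beta:P\to\mathbb R_{\ge0}$, the ranges*
$$\{x\in P:\beta(x)f(x)^z\ge r\},\qquad f\in\mathcal F,\ r\ge0,$$
*have VC dimension at most $V$. Then, for $\delta\in(0,1/2)$, importance sampling according to $\pi$ yields with probability at least $1-\delta$ an $\epsilon$-coreset for $\mathcal F$ of size $O(\epsilon^{-2}T(V\log T+\log(1/\delta)))$.*

**Lemma 3.4.** *For $\mathcal F_{\rm lin}$ one can take $V=O(d^2k\log k)$.*

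*Proof.* The value $r=0$ gives only the range $P$, and points with $\beta(x)=0$ lie in no other range. For $r>0$ and $\beta(x)>0$, membership means that $\|Ax-c\|^2-r^{2/z}\beta(x)^{-2/z}\ge0$ for all $c\in C$. Each of these $k$ conditions is linear in $\beta(x)^{-2/z}$ and the $O(d^2)$ monomials of $x$ of degree at most two. Apply Fact 2.4. ∎

### 3.2 Proof of Theorem 3.1

**Coreset Construction Algorithm.** Algorithm 1 is the basic step. We run it inside a merge-and-reduce tree [HM04] to obtain the stated running time.

> **Algorithm 1** (input: a weighted set $P$ and parameters $\epsilon,\delta$)
> 1. Compute the bounds $\pi_0(x)\ge\sigma_{\rm row}(x)$ of Lemma 3.8.
> 2. Set $\pi(x)=\kappa\,\pi_0(x)$, with $\kappa$ as in Lemma 3.5.
> 3. Return the sample of Theorem 3.3.

**Sensitivity Analysis.** The first lemma allows us to consider only one-row queries.

**Lemma 3.5.** *Let $\kappa=2\gamma_z(2k)^z$, where $\gamma_z$ is the $z$-th absolute moment of a standard normal variable. Then $\sigma_{\rm lin}(x)\le\kappa\,\sigma_{\rm row}(x)$ for all $x$.*

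*Proof.* Fix a query $f=(A,C)$ with $f(x)>0$. For a standard Gaussian vector $g$, define the one-row query $f_g(y)=\min_{c\in C}|\langle g,Ay-c\rangle|$. Using the center nearest to $Ay$ shows that $\mathbb E f_g(y)^z\le\gamma_zf(y)^z$. So $\|f_g\|_w^z\le2\gamma_z\|f\|_w^z$ with probability at least $1/2$.

Each $\langle g,Ax-c\rangle$ is normal with standard deviation at least $f(x)$. Its absolute value is therefore below $f(x)/(2k)$ with probability at most $1/(k\sqrt{2\pi})$. By a union bound, $f_g(x)\ge f(x)/(2k)$ with probability more than $0.6$. Some $g$ satisfies both inequalities, which proves the lemma. ∎

We state the reduction to Boolean inputs in a generality that also serves Appendix B. For a point $x=(x^1,\dots,x^p)\in(\mathbb R^D)^p$ and $\theta\in\mathbb R^p$, put $x(\theta)=\sum_a\theta_ax^a\in\mathbb R^D$. Let $\mathcal F_{p,D}$ consist of the functions $x\mapsto\operatorname{dist}(x(\theta),C)$ with $|C|\le k$. Note that $\mathcal F_{d,1}=\mathcal F_{\rm row}$.

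**Lemma 3.6** (Reduction to Boolean inputs). *Let $\tau\ge1$. Suppose that every weighted subset of $\{0,1\}^{pk}$ with at most $k^p$ points has total sensitivity at most $\tau$ for queries with $D$ rows. Then $T(\mathcal F_{p,D})\le(2p+1)^z\tau$ for every weighted set in $(\mathbb R^D)^p$.*

The proof is in Section 3.3. Since each sensitivity is at most one, $\tau=k^p$ is always allowed.

**Lemma 3.7** (Sensitivity of Boolean inputs). *Let $m=\lfloor2(h+1)\log_2(2h+2)\rfloor$. Every weighted subset of $\{0,1\}^h$ satisfies*
$$T_{\rm row}\le4(2m+3)^{zk}\binom{m+k}{k}.$$

The proof is in Section 3.4.

**Lemma 3.8** (Computing sensitivities). *In time $(nk)^{O(k+d)}$ one can compute numbers $\pi_0(x)$ with*
$$\sigma_{\rm row}(x)\le\pi_0(x)\le(2^z+1)\sigma_{\rm row}(x)+1/n .$$

The proof is in Appendix A.

*Proof of Theorem 3.1.* Apply Lemma 3.6 with $p=d$ and $D=1$, and Lemma 3.7 with $h=dk$. Then $m=O(dk\log(dk))$, and
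$$T_{\rm row}\le(2d+1)^z\min\Big\{k^d,\ 4(2m+3)^{zk}\tbinom{m+k}{k}\Big\}.$$
By Lemmas 3.5 and 3.8, the numbers $\pi(x)$ in Algorithm 1 dominate $\sigma_{\rm lin}(x)$. Their sum is at most
$$T=O(k^zd^z)\min\{k^d,(kd)^{O(k)}\}.$$
As $\log T\le(kd)^{O(1)}$, Theorem 3.3 and Lemma 3.4 give the size bound $N$ for constant $\delta$.

For the running time, run Algorithm 1 at the nodes of a binary merge-and-reduce tree, with error $\Theta(\epsilon/\log n)$ and failure probability $\Theta(1/n)$. There are $O(n)$ calls, each on $O(N\log^3n)$ points, so the total time is $n(N\log n)^{O(k+d)}$. With suitable constants, the root holds an $(\epsilon/3)$-coreset with probability at least $0.95$. A last call with error $\epsilon/3$ and $\delta=0.05$ reduces the size to $O(N)$. ∎

### 3.3 Proof of Lemma 3.6: Reduction to Boolean Inputs

For each $x\in P$, fix a function $f_x(y)=\operatorname{dist}(y(\theta_x),C_x)$ with $\|f_x\|_w=1$. We must bound $\sum_xw(x)f_x(x)^z$.

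Among the vectors $\theta_x$, choose a basis $\theta_{x_1},\dots,\theta_{x_r}$ of their span that has maximum $r$-dimensional volume. Here $r\le p$. By Cramer's rule, for every $x$,
$$\theta_x=\sum_{a=1}^rt_{x,a}\,\theta_{x_a}\qquad\text{with }|t_{x,a}|\le1 .$$

Write $C_{x_a}=\{c_{a,1},\dots,c_{a,k}\}$. For $y\in P$, let $\ell_a(y)$ be the index of a center of $C_{x_a}$ nearest to $y(\theta_{x_a})$. Let $\xi(y)\in\{0,1\}^{p\times k}$ have ones exactly at the positions $(a,\ell_a(y))$ for $a\le r$. The set $\tilde P=\xi(P)$ has at most $k^p$ points, and we weight it by $\tilde w(v)=w(\xi^{-1}(v))$.

Let $\tilde A_x$ be the linear map that sends the unit vector $e_{a,\ell}$ to $t_{x,a}c_{a,\ell}$ for $a\le r$, and to zero otherwise. For all $x,y\in P$,
$$\|y(\theta_x)-\tilde A_x\xi(y)\|\le\sum_{a=1}^r|t_{x,a}|\,\|y(\theta_{x_a})-c_{a,\ell_a(y)}\|\le\sum_{a=1}^rf_{x_a}(y)=:\rho(y).$$
The function $\rho$ does not depend on $x$, and $\|\rho\|_w\le p$. Define $g_x(y)=\operatorname{dist}(\tilde A_x\xi(y),C_x)$. Then $|f_x-g_x|\le\rho$ pointwise, so $\|g_x\|_w\le p+1$.

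The pair $(\tilde A_x,C_x)$ is a query on $\tilde P$ with $D$ rows and cost $\|g_x\|_w^z$. Writing $\tilde\sigma$ for the sensitivities of $\tilde P$, we get $\tilde w(\xi(x))\,g_x(x)^z\le(p+1)^z\tilde\sigma(\xi(x))$. Therefore
$$\sum_xw(x)g_x(x)^z\le(p+1)^z\sum_x\frac{w(x)}{\tilde w(\xi(x))}\,\tilde\sigma(\xi(x))\le(p+1)^z\tau .$$
Since $f_x(x)\le g_x(x)+\rho(x)$, the triangle inequality gives
$$\Big(\sum_xw(x)f_x(x)^z\Big)^{1/z}\le(p+1)\tau^{1/z}+p\le(2p+1)\tau^{1/z}.\qquad∎$$

### 3.4 Proof of Lemma 3.7: Sensitivity of Boolean Inputs

For $\Gamma\ge1$, a *$\Gamma$-ladder* of length $L$ is a sequence $(x_1,f_1),\dots,(x_L,f_L)$ in $P\times\mathcal F$ such that
$$f_i(x_i)>0\qquad\text{and}\qquad f_i(x_j)\le f_i(x_i)/\Gamma\quad\text{for all }j<i .$$
The definition does not involve the weights. Lemma 3.7 follows at once from the next two lemmas.

**Lemma 3.9.** *Let $\mathcal F$ be closed under positive scaling. If every $\Gamma$-ladder has length at most $L$, then $T(\mathcal F)\le4\Gamma^zL$ for every choice of weights.*

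*Proof.* Fix functions $f_x\in\mathcal F$ with $\|f_x\|_w=1$, and put $s_x=w(x)f_x(x)^z\le1$. Keep each point $x$ independently with probability $s_x/(2\Gamma^z)$. Say that $y\ne x$ *blocks* $x$ if $y$ is kept and $f_x(y)>f_y(y)/\Gamma$. When this inequality holds,
$$\Pr[y\text{ is kept}]=\frac{w(y)f_y(y)^z}{2\Gamma^z}\le\frac{w(y)f_x(y)^z}{2}.$$
Summing over $y$ shows that $x$ is blocked with probability at most $1/2$. This event is independent of whether $x$ is kept. So in some outcome at least $\sum_xs_x/(4\Gamma^z)$ points are kept and not blocked.

Each of these points has $f_x(x)>0$. Sort them by increasing $f_x(x)$. If $y$ precedes $x$, then $f_x(y)\le f_y(y)/\Gamma\le f_x(x)/\Gamma$. They thus form a $\Gamma$-ladder, and $\sum_xs_x\le4\Gamma^zL$. ∎

**Lemma 3.10.** *Let $P\subseteq\{0,1\}^h$, let $m$ be as in Lemma 3.7, and let $Q=2m+3$. Every $Q^k$-ladder for $\mathcal F_{\rm row}$ has length at most $\binom{m+k}k$.*

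*Proof.* Let $(x_i,f_i)_{i\le L}$ be such a ladder. Put $E=h+1$ and $\hat x_i=(x_i,1)\in\{0,1\}^E$.

*Step 1: short representations.* Start with $B=\emptyset$. For $i=1,\dots,L$, add $i$ to $B$ unless $\hat x_i$ is a $\{-1,0,1\}$-combination of the vectors $\hat x_b$ with $b$ already in $B$. At the end, every $j\le L$ has a vector $\alpha(j)\in\{-1,0,1\}^B$ with
$$\hat x_j=\sum_{b\in B}\alpha_b(j)\,\hat x_b,\qquad\alpha_b(j)=0\ \text{ for }b>j.\tag{1}$$
For $j\in B$ we take the unit vector.

The subset sums of $(\hat x_b)_{b\in B}$ are distinct. Otherwise there would be a nontrivial $\{-1,0,1\}$-relation among these vectors, and its last index would not have been added. The sums lie in $\{0,\dots,|B|\}^E$, so $|B|/\log_2(|B|+1)\le E$. The function $b/\log_2(b+1)$ is increasing. It exceeds $E$ at $b_0=2E\log_2(2E)$, because $b_0+1<4E^2$. Hence $|B|\le m$.

*Step 2: rounding a query.* Fix $i$. After scaling $f_i$ and shifting its centers, we can write
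$$f_i(x)=\min_{\ell\le k}|y(x)-c_\ell|,\qquad y(x)=u\cdot(x-x_i),\qquad1=|c_1|\le|c_\ell|\ \text{ for all }\ell .$$
In particular $f_i(x_i)=1$. Apply Fact 2.3 to $c_2,\dots,c_k$ and set $n_1=\nu c_1=\pm\nu$. This gives integers $1\le\nu\le Q^{k-1}$ and $n_1,\dots,n_k$ with $|\nu c_\ell-n_\ell|\le1/Q$ for all $\ell$. Every $n_\ell$ is nonzero, since $|\nu c_\ell|\ge1$.

For $j<i$, the ladder condition gives an index $\ell(j)$ with $|y(x_j)-c_{\ell(j)}|\le Q^{-k}$. Define the integers $N_j=n_{\ell(j)}$ for $j<i$, and $N_i=0$. Then
$$|\nu\,y(x_j)-N_j|\le Q^{k-1}Q^{-k}+1/Q=2/Q\qquad\text{for all }j\le i.\tag{2}$$

*Step 3: exact identities.* The function $y(x)$ is linear in $(x,1)$. So (1) gives $y(x_j)=\sum_b\alpha_b(j)\,y(x_b)$, and for $j\le i$ only indices $b\le i$ occur. By (2),
$$\Big|N_j-\sum_{b\in B,\ b\le i}\alpha_b(j)N_b\Big|\le\frac{2(m+1)}{Q}<1\qquad\text{for all }j\le i .$$
The left side is an integer, so it is zero. Now consider the polynomial
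$$\Phi_i(\alpha)=\prod_{\ell=1}^k\Big(\sum_{b\in B,\ b\le i}N_b\,\alpha_b-n_\ell\Big)$$
in the variables $(\alpha_b)_{b\in B}$. For $j<i$, the factor with $\ell=\ell(j)$ vanishes at $\alpha(j)$. On the other hand, $\Phi_i(\alpha(i))=\prod_\ell(-n_\ell)\ne0$.

The vectors $\alpha(j)$ do not depend on $i$. Thus the matrix $(\Phi_i(\alpha(j)))_{i,j\le L}$ is triangular with nonzero diagonal, and $\Phi_1,\dots,\Phi_L$ are linearly independent. They have degree at most $k$ in at most $m$ variables, so $L\le\binom{m+k}{k}$. ∎

## 4 Coresets for Diagonal Maps

**Theorem 4.1.** *Let $s=\lfloor\log_2(k+1)\rfloor$. Given a weighted set $P\subset\mathbb R^d$, one can compute in time $\operatorname{poly}(n,(kd)^s)$, with probability at least $0.9$, an $\epsilon$-coreset for $\mathcal F_{\rm diag}$ of size $\epsilon^{-2}(kd)^{s+O(1)}$.*

### 4.1 Proof of Theorem 4.1

**Coreset Construction Algorithm.** The algorithm quantizes the data, lifts it by low-degree monomials, and samples according to matroid strengths. Sampling by strengths goes back to [BK15] for graphs and [Qua24] for matroids.

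> **Algorithm 2**
> 1. For each coordinate $a$, choose a set $V_a$ of at most $k$ of the values $\{x_a:x\in P\}$ that minimizes $O_a=\sum_xw(x)\operatorname{dist}(x_a,V_a)^z$. Let $\tilde x_a$ be a value of $V_a$ nearest to $x_a$, and put $\rho(x)=\sum_{a:O_a>0}|x_a-\tilde x_a|/O_a^{1/z}$.
> 2. For each $a$ and each pair of consecutive values $v<v'$ of $V_a$, create the *bit* $\mathbf 1[\tilde x_a>v]$, whose *gap* is $v'-v$. Let $\phi(x)$ be the vector of all products of at most $s$ bits, including the empty product. For $R\subseteq P$, let $\operatorname{rk}R=\dim\operatorname{span}\phi(R)$.
> 3. Set $P_0=P$. While $P_t\ne\emptyset$, find $R_t\subseteq P_t$ that minimizes
> $$\lambda_t=\frac{w(R_t)}{\operatorname{rk}P_t-\operatorname{rk}(P_t\setminus R_t)}$$
> among sets with a positive denominator. Put $\lambda(x)=\lambda_t$ for $x\in R_t$, and $P_{t+1}=P_t\setminus R_t$.
> 4. Return the sample of Theorem 3.3 for
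> $$\pi(x)=2^{z-1}w(x)\Big(\frac{(2kd(2d+1))^z}{\lambda(x)}+2^z\rho(x)^z\Big).$$

There are at most $d(k-1)$ bits, so $\phi$ has at most $(kd)^s$ coordinates. Step 1 is a one-dimensional dynamic program. Step 3 is well defined because every nonempty set has positive rank. Each of its iterations computes the strength of a matroid [Cun85], which takes polynomial time by Newton's method and submodular minimization. If the sample would be larger than $P$, we return $P$.

**Sensitivity Analysis.** We need the following lemma, proved in Section 4.2.

**Lemma 4.2** (Separation). *Let $A$ be diagonal, let $|C|\le k$, and put $g(y)=\operatorname{dist}(A\tilde y,C)$. Suppose $g(x)>0$, and let $Z=\{y\in P:g(y)\le g(x)/(2kd)\}$. Then $\phi(x)\notin\operatorname{span}\phi(Z)$.*

*Proof of Theorem 4.1.* Fix a query $f=(A,C)$ with $A=\operatorname{diag}(\theta)$ and $\|f\|_w=1$. We show that $w(x)f(x)^z\le\pi(x)$ for every $x$.

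Suppose $\theta_a\ne0$. Projecting to coordinate $a$ shows that the centers $\{c_a/\theta_a:c\in C\}$ have cost at most $|\theta_a|^{-z}$ on the values $x_a$. Moving each of these centers to its nearest data value at most doubles every distance. Hence $|\theta_a|O_a^{1/z}\le2$, which also holds when $\theta_a=0$. It follows that
$$\|A(y-\tilde y)\|\le\sum_a|\theta_a|\,|y_a-\tilde y_a|\le2\rho(y).$$
So the function $g$ of Lemma 4.2 satisfies $|f-g|\le2\rho$. As $\|\rho\|_w\le d$, we get $\|g\|_w\le2d+1$.

Let $x\in R_t$ with $g(x)>0$, and let $Z$ be as in Lemma 4.2. By that lemma, $\operatorname{rk}(P_t\cap Z)<\operatorname{rk}P_t$. Thus $P_t\setminus Z$ is a candidate in Step 3, and $w(P_t\setminus Z)\ge\lambda_t=\lambda(x)$. Therefore
$$(2d+1)^z\ge\|g\|_w^z\ge\lambda(x)\Big(\frac{g(x)}{2kd}\Big)^z .$$
This inequality is trivial when $g(x)=0$. Together with $f(x)^z\le2^{z-1}(g(x)^z+2^z\rho(x)^z)$, it proves $\sigma_{\rm diag}(x)\le\pi(x)$.

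Finally,
$$\sum_x\frac{w(x)}{\lambda(x)}=\sum_t(\operatorname{rk}P_t-\operatorname{rk}P_{t+1})\le(kd)^s,$$
so $\sum_x\pi(x)=O((kd^2)^z(kd)^s)$. Theorem 3.3 and Lemma 3.4 complete the proof. ∎

### 4.2 Proof of Lemma 4.2: Separation by Low-Degree Polynomials

We use a well-known fact and include its proof.

**Fact 4.3.** *Every real function on a nonempty set $K\subseteq\{0,1\}^h$ agrees on $K$ with a multilinear polynomial of degree at most $\lfloor\log_2|K|\rfloor$.*

*Proof.* We induct on $|K|$; the case $|K|=1$ is clear. Otherwise some coordinate $b$ is not constant on $K$. One of the literals $\psi\in\{b,1-b\}$ equals one on a nonempty set $K_1\subset K$ with $|K_1|\le|K|/2$. Let $\Phi_0$ interpolate the function on $K\setminus K_1$, and let $\Phi_1$ interpolate the function minus $\Phi_0$ on $K_1$. The multilinearization of $\Phi_0+\psi\Phi_1$ has the required values and degree. ∎

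*Proof of Lemma 4.2.* Write $A=\operatorname{diag}(\theta)$ and $\eta=g(x)/(2kd)$. Call a bit of coordinate $a$ *heavy* if $|\theta_a|$ times its gap exceeds $2\eta$. The *pattern* of a point is its vector of heavy bits.

If $y,y'\in Z$ have the same nearest center, then $\|A(\tilde y-\tilde y')\|\le2\eta$, so they have the same pattern. Hence $Z$ shows at most $k$ patterns.

Suppose that $x$ had the pattern of some $y\in Z$. The difference $|\tilde x_a-\tilde y_a|$ is the sum of the gaps of the bits of coordinate $a$ on which $x$ and $y$ differ, and none of those bits is heavy. So $\|A(\tilde x-\tilde y)\|\le2\eta d(k-1)$, and
$$g(x)\le\eta+2\eta d(k-1)<2kd\,\eta=g(x),$$
a contradiction. Thus the pattern of $x$ does not occur in $Z$.

Apply Fact 4.3 to the at most $k+1$ patterns of $Z\cup\{x\}$. It gives a multilinear polynomial of degree at most $s$ in the bits that vanishes on $Z$ and equals one at $x$. This polynomial is a linear functional of $\phi$, which proves the lemma. ∎

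## 5 Lower Bounds

The lower bounds come from sets in which each point is solely responsible for the cost of some query.

**Theorem 5.1.** *For every $\epsilon<1$, there are unit-weight sets $X\subset\mathbb R^d$ whose $\epsilon$-coresets must have size at least*

1. *$\binom dj$ for $\mathcal F_{\rm row}$, for each $1\le j\le\min\{k,d\}$;*
2. *$(k/(d-1))^{(d-1)/2}$ for $\mathcal F_{\rm row}$;*
3. *$\binom ds$ for $\mathcal F_{\rm diag}$, if $s=\lfloor\log_2(k+1)\rfloor\le d$.*

*Up to a constant factor, these are also lower bounds on the number of bits of any data structure that approximates the cost of each fixed query within a finite factor with probability $2/3$.*

*Proof.* In each case we give a set $X$ of the stated size or larger and, for each $x\in X$, a query that is positive at $x$ and zero on $X\setminus\{x\}$. Every coreset must then contain all of $X$. A data structure for a subset $X'\subseteq X$ reveals whether $x\in X'$, so it needs $\Omega(|X|)$ bits by the one-way communication bound for indexing [KNR99].

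1. Let $X$ consist of the Boolean vectors with exactly $j$ ones. For $x\in X$, use the row $x^\top$ and the centers $\{0,\dots,j-1\}$. We have $x\cdot x=j$, while $x\cdot y$ is a center for every other $y\in X$.

2. Let $H=\lfloor\sqrt{k/(d-1)}\rfloor$ and $X=\{(v,\|v\|^2):v\in\{0,\dots,H\}^{d-1}\}$, so that $|X|=(H+1)^{d-1}$. For the point indexed by $v$, use the row $(-2v,1)$ and the centers $\{i-\|v\|^2:1\le i\le k\}$. The point indexed by $v'$ is mapped to $\|v'-v\|^2-\|v\|^2$. Since $\|v'-v\|^2\le(d-1)H^2\le k$, this is a center exactly when $v'\ne v$.

3. Let $X$ consist of the Boolean vectors with exactly $s$ ones. For $x\in X$, take $A=\operatorname{diag}(x)$. The centers are the $2^s-1\le k$ Boolean vectors whose support is a proper subset of the support of $x$. Then $Ay$ is a center exactly when $y\ne x$. ∎

## Appendix A: Computing the Sensitivities

*Proof of Lemma 3.8.* A one-row query is a point $(u,c_1,\dots,c_k)\in\mathbb R^{d+k}$. Let $J=\lceil\log_2n\rceil$, and consider the hyperplanes
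$$w(y)^{1/z}(u\cdot y-c_\ell)=\pm2^j,\qquad y\in P,\quad\ell\le k,\quad|j|\le J .$$
We compute one point in each face, of every dimension, of their arrangement. This takes time $(nk)^{O(k+d)}$ [EOS86]. Let $\sigma'(x)$ be the largest value of $w(x)f(x)^z/\|f\|_w^z$ over these queries, and set $\pi_0(x)=(2^z+1)\sigma'(x)+1/n$. The upper bound in the lemma holds because $\sigma'\le\sigma_{\rm row}$.

For the lower bound, take a query $f$ whose ratio at $x$ exceeds $1/n$. Scale it so that $G(y)=w(y)^{1/z}f(y)$ satisfies $G(x)=1$. Then $1\le\sum_yG(y)^z<n$, so $G(y)<2^J$ for all $y$.

Let $G'$ be the corresponding function for the computed query in the same face. The values $G(y)$ and $G'(y)$ compare in the same way with every $2^j$ for $|j|\le J$. Hence $G'(x)=1$ and $G'(y)\le\max\{2G(y),1/n\}$. It follows that
$$\sum_yG'(y)^z\le2^z\sum_yG(y)^z+1\le(2^z+1)\sum_yG(y)^z .$$
So the ratio of $f$ at $x$ is at most $(2^z+1)\sigma'(x)$. ∎

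## Appendix B: Moving Points and Arbitrary Norms

**Corollary B.1.** *For constant $p$, every weighted set in $(\mathbb R^D)^p$ has an $\epsilon$-coreset for $\mathcal F_{p,D}$ of size $O(\epsilon^{-2}Dk^{p+1}\log^2k)$.*

*Proof.* Lemma 3.6 with $\tau=k^p$ gives $T(\mathcal F_{p,D})=O(k^p)$. The quantity $\|x(\theta)-c\|^2$ is an affine function of the $pD$ coordinates of $x$ and the inner products $\langle x^a,x^b\rangle$. The proof of Lemma 3.4 therefore gives $V=O(Dk\log k)$. Apply Theorem 3.3. ∎

Trajectories of degree $\mu$ are the case $p=\mu+1$ with $\theta=(1,t,\dots,t^\mu)$.

**Corollary B.2.** *Every weighted set in $\mathbb R^d$ has a weighted subset of size $(k/\epsilon)^{O(d)}$ that is an $\epsilon$-coreset for $(k,z)$-clustering in every norm on $\mathbb R^d$.*

*Proof.* Let $M=(3/\epsilon)^d$, and first consider the norms $\|x\|_U=\max_{u\in U}|u\cdot x|$ with $|U|\le M$. By John's theorem, each of them satisfies $\|x\|_U\le\|Ax\|\le\sqrt d\,\|x\|_U$ for some matrix $A$. So the sensitivities for this family are at most $d^{z/2}\sigma_{\rm lin}$, and their sum is $(kd)^{O(1)}k^d$.

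The ranges in Theorem 3.3 are given by a fixed Boolean formula in at most $2kM$ halfspaces, in the variables $(x,\beta(x)^{-1/z})$. Thus $V=O(dkM\log(kM))$ by Fact 2.4, and we obtain a coreset of size $(k/\epsilon)^{O(d)}$ for this family.

For an arbitrary norm, let $U$ be an $\epsilon$-net of the dual unit ball in the dual norm, with $|U|\le M$. Then $\|\cdot\|_U$ lies between $1-\epsilon$ times the given norm and the norm itself. The same subset is therefore an $O(\epsilon)$-coreset for the given norm, and rescaling $\epsilon$ by a constant finishes the proof. ∎
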